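\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Main Theorem}
\newtheorem*{ek}{Isotopy Extension Theorem}
\newtheorem*{engulf}{Engulfing Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Rep}{\mathcal{R}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title[The shape of expelled attractors]{The shape of the attractors expelled by a generalized Hopf bifurcation}
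\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An attractor $K$ of a homeomorphism of an $n$-manifold undergoes a generalized Hopf bifurcation when a change of parameter makes it a repeller. We prove that the attractors expelled in this process have the shape of the basin of attraction of $K$ with $K$ removed. No assumption is made on $K$ or on the manifold. In particular, the concentric rigidity hypothesis in a theorem of Barge and Sanjurjo is superfluous. Their other hypothesis, that $K$ be a topological spine, always holds after multiplication by a circle, but it can fail for every $n\geq5$: we construct bifurcations in $\R^n$ whose expelled attractors do not have the shape of any finite polyhedron.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

\subsection{Introduction}

This paper is concerned with the attractors that appear when an attractor of a discrete dynamical system becomes a repeller. Throughout, $M$ is a topological $n$-manifold without boundary and $f_\lambda:M\longrightarrow M$, $\lambda\in[0,1]$, is a continuous family of homeomorphisms.

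\begin{definition}
A compactum $K\subset M$ undergoes a (generalized) \emph{Hopf bifurcation} if it is an attractor of $f_0$ and a repeller of $f_\lambda$ for all $\lambda>0$. Fix a trapping region $W$ of $K$ for $f_0$. For small $\lambda>0$ let $S_\lambda=\bigcap_{j\geq0}f_\lambda^j(W)$ and let $\Rep_\lambda$ be the basin of repulsion of $K$ for $f_\lambda$. We call $K_\lambda=S_\lambda\sm\Rep_\lambda$ the \emph{expelled attractor}.
\end{definition}

Two choices of $W$ give the same $S_\lambda$ and $K_\lambda$ once $\lambda$ is small.

In the classical bifurcations of Poincar\'e--Andronov--Hopf and Naimark--Sacker, $K$ is a point and $K_\lambda$ is a circle. The topological formulation goes back to Seibert and Florio \cite{SF}. The shape of $K_\lambda$ was studied for flows by Sanjurjo \cite{San}, and for fixed points of planar homeomorphisms by Barge, Giraldo and Sanjurjo \cite{BGS}. The main theorem of Barge and Sanjurjo \cite{BS} says that $K_\lambda$ has the shape of $\partial N$ under two hypotheses: $K$ is a topological spine of a compact $n$-manifold $N\subset M$, and $N$ has the concentric rigidity property. They verify the latter for balls and in dimensions two and three.

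The closest work to ours is the recent paper of Barge and S\'anchez-Gabites \cite{BSG}. For arbitrary $K$ they compute the \v Cech cohomology of $K_\lambda$ and show that the \v Cech cohomology of $K$ is finitely generated. They determine the shape of $K_\lambda$ in continuous time. They also prove that the compacta admitting a Hopf bifurcation are exactly the spines, both in continuous time and, for discrete time, in low dimensions up to orientable $3$-manifolds.

Our main result determines the shape of $K_\lambda$ in discrete time, with no hypotheses.

\begin{theorem*}
Suppose that $K\subset M$ undergoes a Hopf bifurcation, and let $\A$ be its basin of attraction for $f_0$. There is $\lambda_0>0$ such that, for $0<\lambda<\lambda_0$, the set $K_\lambda$ is an attractor of $f_\lambda$ and the following hold.
\begin{enumerate}
\item The inclusions $K_\lambda\hookrightarrow\A\sm K$ and $K\hookrightarrow\A$ are shape equivalences.
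\item $\A$ and $\Rep_\lambda$ are regular neighborhoods of $K$, and $\A\sm K$ is a regular neighborhood of $K_\lambda$ (see Definition~\ref{def:reg}).
\item The basin of $K_\lambda$ is homeomorphic to $\A\sm K$, the set $\Rep_\lambda$ is homeomorphic to $\A$, and there is a homeomorphism $M\sm K\longrightarrow M\sm S_\lambda$ which is the identity outside $W$. Thus $M\sm K_\lambda$ is homeomorphic to the disjoint union of $M\sm K$ and $\A$.
\end{enumerate}
Moreover, $K_\lambda$ converges upper semicontinuously to $K$ as $\lambda\to0$.
\end{theorem*}

From it we obtain the following results.
\begin{itemize}
\item If $K$ is a spine of any compact manifold $N$, then $K_\lambda$ has the shape of $\partial N$ (Theorem~\ref{thm:spine}).
\item $K\times S^1$ is always a spine, and $K_\lambda\times S^1$ always has the shape of a closed $n$-manifold (Theorem~\ref{thm:circle}).
\item $K$ is a spine if $n\leq3$, without orientability assumptions, and if $n\geq6$ and certain projective class groups vanish (Theorem~\ref{thm:low}).
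\item For every $n\geq5$ there is a Hopf bifurcation in $\R^n$ for which $K$ is not a spine and $K_\lambda$ does not have the shape of a finite polyhedron (Theorem~\ref{thm:example}).
\end{itemize}
By the last result, the characterization by spines in \cite{BSG} fails in all dimensions $n\geq5$, and the open manifold $\A\sm K$ in the Main Theorem cannot be replaced by a compact one. We do not know whether $K$ must be a spine when $n=4$. Nor do we know whether every compactum with a regular neighborhood admits a Hopf bifurcation.

Regular open neighborhoods are due to Siebenmann \cite{SieReg}; see also \cite{SGH}. The Edwards--Kirby theorem was used in \cite{BSG} to prove that basins are invariant under continuation, and the first homeomorphism in (3) also follows from that result. Theorem~\ref{thm:circle} is a version of Siebenmann's wrapping up construction \cite{SieTor}. Our examples use homotopy idempotents as Edwards and Geoghegan do in \cite{EG}. Wild embeddings whose complements carry finiteness obstructions were constructed earlier by Ferry and Pedersen \cite{FP}.

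\subsection{Preliminaries}

\subsubsection{Attractors}
Let $g$ be a homeomorphism of a locally compact metric space. A \emph{trapping region} is a compact set $W$ with $g(W)\subset\Int W$. It determines the \emph{attractor} $L=\bigcap_{j\geq0}g^j(W)$, whose \emph{basin} is the open set $\B=\bigcup_{j\geq0}g^{-j}(W)$. Each compact subset of $\B$ is carried into any given neighborhood of $L$ by all large powers of $g$. A \emph{repeller} is an attractor of $g^{-1}$.

Take a continuous map $W\sm\Int g(W)\longrightarrow[0,1]$ which is $0$ exactly on the frontier $\Fr W$ and $1$ exactly on $g(\Fr W)$. It extends to a proper map $u:\B\sm L\longrightarrow\R$ with $u\circ g=u+1$, $\{u\geq0\}=W\sm L$ and $\{u>0\}=\Int W\sm L$. We call $u$ a \emph{height function}.

\subsubsection{Isotopies}
Isotopies start at the identity. If $U$ is open in a manifold, $\Ho(U)$ is the group of end maps of isotopies supported in a compact subset of $U$. We shall use two classical results.

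\begin{ek}[{\cite[Corollary 1.2]{EK}}]
Let $C$ be a compact subset of a manifold $U$ without boundary, and let $\varphi_t$ be an isotopy of embeddings of a neighborhood of $C$ into $U$. Then some compactly supported isotopy of $U$ agrees with $\varphi_t$ on $C$ for all $t$.
\end{ek}

\begin{engulf}[{\cite{StaPL}, \cite[Theorem 4.2.1]{Rus}}]
Let $Y$ be a PL $m$-manifold without boundary and $U\subset Y$ an open set with $(Y,U)$ $p$-connected, where $p\leq m-3$. If $Q$ is a closed subpolyhedron of dimension at most $p$ and $Q\sm U$ is compact, then $Q\subset h(U)$ for some $h\in\Ho(Y)$.
\end{engulf}

\subsubsection{Spines and shape}
As in \cite{BS}, a compactum $K\subset\Int N$ is a \emph{topological spine} of the compact manifold $N$ if $N\sm K\cong\partial N\times[0,\infty)$. The sets $N_k=K\cup(\partial N\times[k,\infty))$ then form a basis of neighborhoods of $K$.

We need two facts from shape theory \cite{MS}. ANRs with the same shape are homotopy equivalent. If a compactum $L$ in an ANR has a basis of open neighborhoods $E_0\supset E_1\supset\cdots$ in which all inclusions are homotopy equivalences, then $L\hookrightarrow E_0$ is a shape equivalence.

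\subsection{Outline of the paper}
Section~\ref{sec:reg} treats regular neighborhoods. Section~\ref{sec:lad} introduces ladders, which are used to build dynamical systems from isotopies. Section~\ref{sec:app} contains the applications of the Main Theorem. Section~\ref{sec:att} gives a criterion for a basin to be regular, and in Section~\ref{sec:proof} we prove the Main Theorem. The examples are constructed in Section~\ref{sec:ex}. In Section~\ref{sec:emb} we pass from homeomorphisms to the embeddings considered in \cite{BSG}.

\section{Regular neighborhoods}\label{sec:reg}

The material of this section is due to Siebenmann \cite{SieReg,SGH}. We include proofs in the form that we need.

\begin{definition}\label{def:reg}
Let $L$ and $C$ be compact subsets of an open set $U\subset M$. We write $C\searrow L$ \emph{in} $U$ if for every neighborhood $V$ of $L$ there is $h\in\Ho(U\sm L)$ with $h(C)\subset V$. An open neighborhood $E$ of $L$ is \emph{regular} if every compact $C\subset E$ satisfies $C\searrow L$ in some open set whose closure is a compact subset of $E$.
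\end{definition}

Regularity depends only on the homeomorphism type of the pair $(E,L)$. If $K$ is a spine of $N$, sliding along the factor $[0,\infty)$ shows that $\Int N$ is a regular neighborhood of $K$.

\begin{proposition}\label{prop:reg}
Let $E$ be a regular neighborhood of $L$.
\begin{enumerate}
\item[(a)] Every neighborhood of $L$ contains a regular one.
\item[(b)] Let $E'\subset E$ be another regular neighborhood and $C\subset E'$ a compact set. The inclusion $E'\hookrightarrow E$ is isotopic to a homeomorphism through embeddings that fix $C\cup L$ pointwise. In particular, $E'\hookrightarrow E$ and $E'\sm L\hookrightarrow E\sm L$ are homotopy equivalences.
\item[(c)] $L\hookrightarrow E$ is a shape equivalence, and $E$ is finitely dominated.
\end{enumerate}
\end{proposition}

\begin{proof}
We first prove the following claim.

\smallskip
\noindent$(*)$ \emph{Suppose that $C\searrow L$ in $U$, where $\overline U$ is a compact subset of $E$. For each compact $D\subset E$ there is $h\in\Ho(E\sm C)$ with $h(D)\subset U$.}
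\smallskip

Choose $h'\in\Ho(E\sm L)$ with $h'(D\cup\overline U)\subset U$. Its isotopy is stationary on a neighborhood $V$ of $L$. Choose $k\in\Ho(U\sm L)$ with $k(C)\subset V$. Then $h=k^{-1}h'k$ belongs to $\Ho(E\sm C)$. Since $k(D)\subset D\cup U$, we have $h(D)\subset k^{-1}(U)=U$.

(a) Exhaust $E$ by compact neighborhoods $C_i$ of $L$ with $C_i\searrow L$ in $\Int C_{i+1}$. Given a neighborhood $V$ of $L$, choose $h_0\in\Ho(E\sm L)$ with $h_0(C_1)\subset V$. Suppose that $h_i\in\Ho(E\sm L)$ satisfies $h_i(C_{i+1})\subset V$. Since $h_i(C_i)\searrow L$ in $h_i(\Int C_{i+1})$, claim $(*)$ gives $k_i\in\Ho(E\sm h_i(C_i))$ carrying $h_i(C_{i+2})$ into $h_i(C_{i+1})$. Put $h_{i+1}=k_ih_i$. It agrees with $h_i$ on $C_i$ and sends $C_{i+2}$ into $V$. The limit of the $h_i$ is an open embedding $E\longrightarrow V$ fixing $L$, and its image is regular.

(b) Now let the $C_i$ be an exhaustion of $E'$ of the same kind, with $C\subset C_0$, and let $D_i$ be a compact exhaustion of $E$. Put $h_0=\mathrm{id}$. Given $h_i\in\Ho(E\sm C_0)$, claim $(*)$ gives $k_i\in\Ho(E\sm h_i(C_i))$ with $k_i(D_i)\subset h_i(C_{i+1})$. Put $h_{i+1}=k_i^{-1}h_i$. Then $D_i\subset h_{i+1}(C_{i+1})$, and $h_i$ is joined to $h_{i+1}$ by an isotopy stationary on $C_i$. Hence the $h_i|_{E'}$ converge to a homeomorphism $E'\longrightarrow E$. Concatenating the isotopies joins it to the inclusion.

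(c) By (a) and (b), $L$ has a basis of regular neighborhoods $E=E_0\supset E_1\supset\cdots$ in which all inclusions are homotopy equivalences. This gives the first assertion. We may take $E_1$ relatively compact in $E$. Then the identity of the manifold $E$ is homotopic to a map into a compact subset, so $E$ is finitely dominated.
\end{proof}

\begin{remark}
Any two regular neighborhoods of $L$ contain a third. They are therefore homeomorphic by a map that fixes a neighborhood of $L$.
\end{remark}

\section{Ladders}\label{sec:lad}

In this section $Y$ is a manifold, possibly with boundary.

\begin{definition}
A \emph{ladder} on $Y$ consists of a proper map $u:Y\longrightarrow\R$ and isotopies $h^i_\tau$, $i\in\Z$, $\tau\in[0,1]$, such that $h^i$ is supported in a compact subset of $\{i-1<u<i+2\}$ and
\[
h^i_1(\{u\geq i\})\subset\{u\geq i+1\}.
\]
A \emph{half-ladder} is defined in the same way, with $u\geq0$ and $i\geq1$.
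\end{definition}

\begin{lemma}\label{lem:ladder}
Let $T$ be a homeomorphism of $Y$ and $u:Y\longrightarrow\R$ a proper map with $u\circ T=u+1$. If some $h\in\Ho(Y)$ sends $\{u\geq0\}$ into $\{u\geq1\}$, then $u/m$ is part of a ladder for every large integer $m$.
\end{lemma}

\begin{proof}
Let the isotopy of $h$ be supported in $\{|u|<m\}$. The map $T^jhT^{-j}$ sends $\{u\geq j\}$ into $\{u\geq j+1\}$. Let $h^i$ be the composite of the corresponding isotopies for $j=mi,\dots,mi+m-1$, applied in this order.
\end{proof}

Consider a ladder or half-ladder and a sequence $\alpha=(\alpha_i)$ in $[0,1]$. The maps $h^i_{\alpha_i}$ with $i\equiv r\pmod 3$ have disjoint and locally finite supports, so their product is a homeomorphism $H^{(r)}_\alpha$. Put $H_\alpha=H^{(2)}_\alpha H^{(1)}_\alpha H^{(0)}_\alpha$, and write $H$ for $H_\alpha$ when all $\alpha_i=1$. Each $H_\alpha$ changes $u$ by at most $9$, and $H$ is isotopic to the identity through such maps. Following a point through the three factors gives
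\begin{equation}\label{eq:H}
H(\{u\geq3j\})\subset\{u\geq3j+3\}
\end{equation}
whenever $3j$ is an index of the ladder.

\begin{proposition}\label{prop:hopf}
Let $K$ be a compact subset of a closed manifold $M$. Suppose that $M\sm K$ has a half-ladder such that the diameters of the tracks of $h^i$ tend uniformly to $0$ as $i\to\infty$. Then $K$ undergoes a Hopf bifurcation for a family of homeomorphisms that are the identity on $\{u=0\}$.
\end{proposition}

\begin{proof}
Extend each $H_\alpha$ by the identity on $K$. The hypothesis on tracks implies that $H_\alpha$ is a homeomorphism of $M$ which depends continuously on $\alpha$, for the product topology. The sets $K\cup\{u\geq j\}$ form a basis of compact neighborhoods of $K$, so $K$ is an attractor of $H$ by \eqref{eq:H}. Put
\[
\alpha_i(\lambda)=\max\{0,\min\{1,2-i\lambda\}\},\qquad f_\lambda=(H_{1-\alpha(\lambda)})^{-1}\circ H_{\alpha(\lambda)}.
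\]
This family is continuous and $f_0=H$. If $\lambda>0$, then $\alpha_i(\lambda)=0$ for large $i$. Hence $f_\lambda=H^{-1}$ near $K$, and $K$ is a repeller of $f_\lambda$.
\end{proof}

\section{Applications of the Main Theorem}\label{sec:app}

In this section $K$ undergoes a Hopf bifurcation and $\lambda>0$ is small.

\subsection{Hopf bifurcations of spines}

\begin{theorem}\label{thm:spine}
If $K$ is a topological spine of a compact $n$-manifold $N\subset M$, then $K_\lambda$ has the shape of $\partial N$. Moreover, $K_\lambda$ is a topological spine of a copy of $\partial N\times[0,1]$.
\end{theorem}

\begin{proof}
Both $\A$ and $\Int N$ are regular neighborhoods of $K$. Hence $\A\sm K\cong\Int N\sm K\cong\partial N\times\R$, which proves the first assertion.

For the second, take $W\subset\Int N$ and choose $k$ with $N_k\subset\Rep_\lambda$. Let $T=N\sm\Int N_k\cong\partial N\times[0,1]$. The set $T\sm K_\lambda$ is the disjoint union of its open subsets $N\sm S_\lambda$ and $\Rep_\lambda\sm\Int N_k$. The first is homeomorphic to $N\sm K$ by part (3) of the Main Theorem. The second is homeomorphic to $\Int N\sm\Int N_k$ by Proposition~\ref{prop:reg}(b). So each is a copy of $\partial N\times[0,\infty)$.
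\end{proof}

\begin{remark}
Concentric rigidity, in the sense of \cite{BS}, does fail for some manifolds. Let $N=L(5,1)\times D^4$. The double of an $h$-cobordism on $\partial N$ with torsion $\tau\neq0$ in $\mathrm{Wh}(\Z/5)\cong\Z$ has torsion $2\tau$, and both of its ends are copies of $\partial N$ \cite{Mil}. It is invertible, so it occurs as the outer part of a collar of $\partial N$. By \cite{Cha} it is not homeomorphic to a product.
\end{remark}

\subsection{Products with a circle}

\begin{theorem}\label{thm:circle}
There is a closed $n$-manifold $Q$ such that $(\A\sm K)\times S^1\cong Q\times\R$. The compactum $K\times S^1$ is a topological spine of a compact submanifold of $M\times S^1$ with boundary $Q$, and $K_\lambda\times S^1$ has the shape of $Q$.
\end{theorem}

\begin{proof}
Let $Y=\A\sm K$. Since $\A$ is regular, some $h\in\Ho(Y)$ sends $W$ into $f_0(W)$. Lemma~\ref{lem:ladder}, applied to a height function, gives a ladder on $Y$. By \eqref{eq:H} and the bound on $|u\circ H-u|$, the map $H$ generates a free, proper and cocompact action of $\Z$. So $Q=Y/H$ is a closed manifold. Choose a continuous $v:Y\longrightarrow\R$ with $v\circ H=v+1$. Then $(y,t)\mapsto([y],v(y)+t)$ is a homeomorphism from the mapping torus $(Y\times\R)/(y,t)\sim(H(y),t-1)$ onto $Q\times\R$.

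The isotopy from the identity to $H$ identifies this mapping torus with $Y\times S^1$ and changes $u$ by a bounded amount. Under the resulting homeomorphism $Y\times S^1\cong Q\times\R$, the second coordinate tends to $\pm\infty$ exactly when $u$ does. Hence $(K\times S^1)\cup(Q\times[0,\infty))$ is a compact manifold with spine $K\times S^1$.

Finally, the products with $S^1$ of the regular neighborhoods of $K_\lambda$ form a basis of neighborhoods of $K_\lambda\times S^1$. So this compactum has the shape of $Y\times S^1\simeq Q$.
\end{proof}

\subsection{Cases in which $K$ must be a spine}

Every spine admits a Hopf bifurcation \cite{BSG}. The following is a partial converse. Its first case is proved in \cite{BSG} for orientable $M$.

\begin{theorem}\label{thm:low}
$K$ is a topological spine of a compact $n$-manifold in $M$ if either
\begin{enumerate}
\item $n\leq3$, or
\item $n\geq6$ and $\widetilde K_0(\Z[\pi_1Y])=0$ for every component $Y$ of $\A\sm K$.
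\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:reg}(c), $\A\sm K$ is finitely dominated. So it has finitely many components $Y$, each with finitely generated fundamental group. It suffices to find a product collar in each $Y$ on the side that approaches $K$.

(1) Some power $f_0^p$ preserves $Y$. The quotient $Y/f_0^p$ is a closed manifold whose fundamental group maps onto $\Z$ with finitely generated kernel $\pi_1Y$. In dimensions at most three, such an epimorphism is induced by a fibration over $S^1$. For $n\le 2$ this follows from the classification of manifolds. For $n=3$ it is Stallings' fibration theorem \cite{StaFib}, whose restrictions on irreducibility and on kernels of order two are removed by the Poincar\'e conjecture; see \cite[Chapter 11]{Hem} and \cite{Tao,MT}. Hence $Y$ is the product of a closed manifold with $\R$, and $f_0^p$ translates the second factor.

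(2) Let $E_j\subset\A$ be a decreasing basis of regular neighborhoods of $K$. By Proposition~\ref{prop:reg}(b), each $Y\cap E_j\hookrightarrow Y$ is a homotopy equivalence. So $Y$ has just one end at $K$. This end has stable fundamental group $\pi_1Y$ and arbitrarily small finitely dominated neighborhoods. In dimension at least six, such an end has a collar if its obstruction in $\widetilde K_0(\Z[\pi_1Y])$ vanishes. This is Siebenmann's theorem \cite{SieTh}, which holds for topological manifolds by \cite[Essay III]{KS}.
\end{proof}

\section{Attractors with regular basins}\label{sec:att}

The next result reduces the regularity of a basin to the existence of a single isotopy.

\begin{proposition}\label{prop:crit}
Let $L$ be an attractor of a homeomorphism $g$ of $M$, with basin $\B$, and let $D\subset\B$ be a compact neighborhood of $L$. If $h(D)\subset g(D)$ for some $h\in\Ho(\B\sm L)$, then $\B$ is a regular neighborhood of $L$.
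\end{proposition}

\begin{proof}
Let $\Sigma\subset\B\sm L$ be a compact set supporting the isotopy of $h$. The map $h_j=g^jhg^{-j}$ sends $g^j(D)$ into $g^{j+1}(D)$, and its isotopy is supported in $g^j(\Sigma)$. A compact set $C\subset\B$ lies in $g^i(D)$ for some $i\in\Z$. Then $h_j\cdots h_{i+1}h_i$ sends $C$ into $g^{j+1}(D)$, which lies in any prescribed neighborhood of $L$ when $j$ is large. All the supports involved miss $L$ and lie in $L\cup\bigcup_{j\geq i}g^j(\Sigma)$, which is a compact subset of $\B$.
\end{proof}

The isotopy will come from the parameter of the bifurcation, by way of the following lemma.

\begin{lemma}\label{lem:cut}
Let $\varphi_t$ be an isotopy of $M$ with $\varphi_t(K)=K$ for all $t$. Let $D$ be a compact neighborhood of $K$ and $U$ an open set containing every $\varphi_t(D)$. Then there is $h\in\Ho(U\sm K)$ such that $h=\varphi_1$ on $\Fr D$ and $h(D)=\varphi_1(D)$.
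\end{lemma}

\begin{proof}
The isotopy $\varphi_t$ keeps a neighborhood of $\Fr D$ inside $U\sm K$. The Isotopy Extension Theorem gives an isotopy $h_t$, compactly supported in $U\sm K$, which agrees with $\varphi_t$ on $\Fr D$. The isotopy $h_t^{-1}\varphi_t$ fixes $\Fr D$ pointwise, so the tracks of all other points avoid $\Fr D$. It therefore preserves $\Int D$ and $M\sm D$. Take $h=h_1$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Write $f=f_0$. Choose $\lambda_1>0$ such that $f_\mu(W)\subset\Int W$ for $0\leq\mu\leq\lambda_1$. Recall that $f_\mu(K)=K$ for every $\mu$.

\smallskip
\emph{Step 1: $\A$ is a regular neighborhood of $K$.}
Let $D\subset W$ be a trapping region of $K$ for $f_{\lambda_1}^{-1}$. Choose $j\geq1$ with $f^j(W)\subset f(D)$, and consider the isotopy
\[
\varphi_t=f_{(1-t)\lambda_1}^{\,j}\circ f_{\lambda_1}^{-j}.
\]
It preserves $K$. Since $f_{\lambda_1}^{-j}(D)\subset W$, we have $\varphi_t(D)\subset\Int W$ for all $t$, and $\varphi_1(D)\subset f(D)$. By Lemma~\ref{lem:cut}, some element of $\Ho(\Int W\sm K)$ sends $D$ into $f(D)$. Proposition~\ref{prop:crit} shows that $\A$ is regular.

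\smallskip
\emph{Step 2: choice of $\lambda_0$.}
By Step 1 there is $h\in\Ho(\A\sm K)$ with $h(W)\subset\Int f(W)$. Let $\Sigma\subset\A\sm K$ be a compact set supporting its isotopy. Choose a regular neighborhood $E\subset W$ of $K$, a compact neighborhood $C\subset E\sm\Sigma$ of $K$, and $k\geq 1$ with $f^k(W\cup\Sigma)\subset\Int C$. By continuity there is $\lambda_0\in(0,\lambda_1]$ such that
\begin{equation}\label{eq:choice}
h(W)\subset f_\lambda(W)\quad\text{and}\quad f_\lambda^k(W\cup\Sigma)\subset\Int C\qquad\text{for }0<\lambda<\lambda_0.
\end{equation}
Fix such a $\lambda$. Write $g=f_\lambda$, $S=S_\lambda$ and $\Rep=\Rep_\lambda$, and let $\B$ be the basin of $S$ for $g$. By \eqref{eq:choice}, $S\subset\Int C$ and $\Sigma\subset\B\sm S$. Also $\Rep\subset S$, because the backward orbit of a point of $\Rep$ eventually stays in $W$.

\smallskip
\emph{Step 3: $\B$ and $\Rep$ are regular neighborhoods of $K$.}
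Since $E$ is a neighborhood of $S$, each compact subset of $\B$ lies in some $g^{-j}(E)$. This is a regular neighborhood of $K$ contained in $\B$, so $\B$ is regular. Similarly, if $E'\subset\Rep$ is a regular neighborhood of $K$, each compact subset of $\Rep$ lies in some $g^j(E')\subset\Rep$. So $\Rep$ is regular, and hence homeomorphic to $\A$. Proposition~\ref{prop:reg}(b), applied to $E\subset\B$ and to $E\subset\A$, gives a homeomorphism
\begin{equation}\label{eq:Psi}
\Psi:\B\longrightarrow\A\quad\text{with}\quad\Psi|_C=\mathrm{id}.
\end{equation}

\smallskip
\emph{Step 4: $\A\sm K$ is a regular neighborhood of $K_\lambda$.}
Let $V\subset\Rep$ be a trapping region of $K$ for $g^{-1}$, so that $V\subset\Int g(V)$. The compact set $T=W\sm\Int V$ satisfies $g(T)\subset\Int T$, and
\[
\bigcap_{j\geq0}g^j(T)=S\sm\Rep=K_\lambda,\qquad\bigcup_{j\geq0}g^{-j}(T)=\B\sm K.
\]
Thus $K_\lambda$ is an attractor with basin $\B\sm K$.

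As $\Rep$ is regular, some element of $\Ho(\Rep\sm K)$ sends $g(V)$ into $\Int V$. Its inverse $h'$ satisfies $g(V)\subset h'(\Int V)\subset\Rep$ and $h'(W)=W$. The map $h$ is the identity on $\Rep$. By \eqref{eq:choice},
\[
hh'(T)=h(W)\sm h'(\Int V)\subset g(W)\sm g(V)\subset g(T).
\]
The isotopy of $hh'$ has compact support in $(\B\sm S)\cup(\Rep\sm K)=(\B\sm K)\sm K_\lambda$. By Proposition~\ref{prop:crit}, $\B\sm K$ is a regular neighborhood of $K_\lambda$. The map \eqref{eq:Psi} restricts to a homeomorphism $\B\sm K\longrightarrow\A\sm K$ that fixes $K_\lambda$. So $\A\sm K$ is also a regular neighborhood of $K_\lambda$. This proves (2), and (1) follows from Proposition~\ref{prop:reg}(c).

\smallskip
\emph{Step 5: the complement of $K_\lambda$.}
Apply Lemma~\ref{lem:cut} to the isotopy $f_{t\lambda}f^{-1}$ and the neighborhood $f(W)$. We get $\theta\in\Ho(\Int W)$ with $\theta=gf^{-1}$ on $f(\Fr W)$ and $\theta(f(W))=g(W)$. Define $\Theta$ to be the identity on $M\sm\Int W$ and
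\[
\Theta=g^j\theta f^{-j}\quad\text{on }f^j(W\sm\Int f(W)),\qquad j\geq0.
\]
The formulas agree on the overlaps, and the $j$-th piece is mapped homeomorphically onto $g^j(W\sm\Int g(W))$. The pieces form locally finite closed covers of $M\sm K$ and $M\sm S$. Hence $\Theta:M\sm K\longrightarrow M\sm S$ is a homeomorphism. Since $M\sm K_\lambda$ is the disjoint union of the open sets $M\sm S$ and $\Rep$, this completes (3).

Finally, any open neighborhood of $K$ contains some $f^j(W)$. For small $\lambda$ it also contains $f_\lambda^j(W)\supset K_\lambda$. This proves the upper semicontinuous convergence. \qed

\section{Hopf bifurcations of compacta that are not spines}\label{sec:ex}

\begin{theorem}\label{thm:example}
For every $n\geq5$ there is a compactum $K\subset\R^n$ undergoing a Hopf bifurcation such that, for all small $\lambda>0$, $K_\lambda$ does not have the shape of a finite polyhedron. In particular, $K$ is not a topological spine of any compact $n$-manifold in $\R^n$.
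\end{theorem}

The last assertion follows from the first and Theorem~\ref{thm:spine}, since closed manifolds have the homotopy type of finite polyhedra \cite{KS}. We shall build a closed submanifold of $\R^n$ that has a half-ladder and a suitable Wall finiteness obstruction \cite{Wall}. The compactum $K$ will be the complement in $S^n$ of its interior. The non-product part of this complement is concentrated at the point at infinity, which makes the ladder small.

\subsection{A projective module}

Let $(k,\ell)=(11,23)$ if $n$ is odd and $(k,\ell)=(16,257)$ if $n$ is even. In both cases $\ell$ is a prime dividing $2^k-1$. Put
\[
\Gamma=\langle a,b\mid a^k,\ aba^{-1}b^{-2}\rangle\cong\Z/(2^k-1)\rtimes\Z/k,\qquad\Lambda=\Z\Gamma.
\]
Let $d=a-b-1\in\Lambda$, which is the Fox derivative of the second relator with respect to $b$. For a projective left module $P$, we regard $P^*=\mathrm{Hom}_\Lambda(P,\Lambda)$ as a left module through the involution $\gamma\mapsto\gamma^{-1}$.

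\begin{lemma}\label{lem:P}
There is a projective left ideal $P\subset\Lambda$ of finite index such that $Pd=\Lambda d$ and $[P]\neq(-1)^n[P^*]$ in $\widetilde K_0(\Lambda)$.
\end{lemma}

\begin{proof}
Let $\zeta=e^{2\pi i/\ell}$ and $\Oo=\Z[\zeta]$. The group $\Gamma$ acts on $\Oo$, with $b$ acting as multiplication by $\zeta$ and $a$ as the Galois automorphism $\zeta\mapsto\zeta^2$. Since $d\cdot(\zeta-1)=0$, the element $d$ does not act surjectively on $\Q(\zeta)$. As $\Q\Gamma$ is semisimple, $d=dwd$ for some $w\in\Q\Gamma$. Then $(1-dw)d=0$, and $1-dw$ acts nontrivially on $\Q(\zeta)$. So the left ideal $I=\{x\in\Lambda\mid xd=0\}$ satisfies $Iv\neq0$ for some $v\in\Oo$. The group $Iv$ is stable under $b$, hence is a nonzero ideal of $\Oo$.

The quadratic subfield $F$ of $\Q(\zeta)$ is $\Q(\sqrt{-23})$ or $\Q(\sqrt{257})$. Both have class number $3$. Choose a nonprincipal integral ideal $\fb$ of $F$ whose norm is prime to $|\Gamma|$ and to $|\Oo/Iv|$, and put $\fa=\fb\Oo$. The norm of $\fa$ down to $F$ is $\fb^{11}$ or $\fb^{128}$, so $\fa^2$ is not principal. Since $2$ is a square modulo $\ell$, the element $a$ fixes $F$, and $\fa$ is a $\Gamma$-submodule of $\Oo$.

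Put $P=\{x\in\Lambda\mid xv\in\fa\}$. From $Iv+\fa=\Oo$ we get $\Lambda/P\cong\Oo/\fa$ and $I+P=\Lambda$. Thus $Pd=\Lambda d$. The index of $P$ is prime to $|\Gamma|$, so $P$ is projective: it is locally equal to $\Lambda$ at the primes dividing $|\Gamma|$, and at the other primes every lattice is projective.

For a finitely generated projective $\Lambda$-module $P'$, let $\delta(P')$ be the Steinitz class of $\Oo\otimes_{\Z\langle b\rangle}P'$. This defines a homomorphism from $\widetilde K_0(\Lambda)$ to the ideal class group of $\Oo$. Duality commutes with restriction to $\langle b\rangle$, so $\delta(P'^*)=\overline{\delta(P')}^{\,-1}$. The map $\Oo\otimes P\longrightarrow\Oo\otimes\Lambda=\Oo^k$ is a map between projective modules of the same rank with cokernel $\Oo/\fa$. Hence $\delta(P)=[\fa]$.

Suppose that $[P]=(-1)^n[P^*]$. If $n$ is odd, this gives $[\fa]=[\bar\fa]$. Here $F$ is imaginary, so $\fa\bar\fa$ is principal. If $n$ is even, it gives $[\fa][\bar\fa]=1$. Here $F$ is real, so $\bar\fa=\fa$. In both cases $\fa^2$ is principal, a contradiction.
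\end{proof}

Let $\mu:P\longrightarrow\Lambda d$ be the surjection $x\mapsto xd$. Lift the map $\Lambda\longrightarrow\Lambda d$, $x\mapsto xd$, to $P$, and choose a surjection $\Lambda^s\longrightarrow\ker\mu$. Together they give a surjection $\pi:C_2=\Lambda\oplus\Lambda^s\longrightarrow P$ such that $\mu\pi$ is the map
\[
\partial:C_2\longrightarrow C_1=\Lambda,\qquad\partial(x,y)=xd.
\]
Composing $\pi$ with a section of $\pi$, we obtain an endomorphism $\varepsilon$ of $C_2$ with
\begin{equation}\label{eq:eps}
\varepsilon^2=\varepsilon,\qquad\partial\varepsilon=\partial,\qquad\varepsilon(C_2)\cong P.
\end{equation}

\subsection{An infinite handlebody}

We work in the PL category. There is a compact connected $4$-manifold $G\subset S^4$ with $\pi_1G=\langle a\mid a^k\rangle$. To get one, take a curve of longitudinal degree $k$ on the boundary of a solid torus in $\partial D^4$. Form the union of the mapping cylinder of its projection to the core and the cone on the curve from the center of $D^4$. Let $G$ be a polyhedral regular neighborhood of this $2$-complex in $S^4\supset D^4$.

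Attach an orientable $1$-handle $b$ to $G\times[0,1]$ in $\Int G\times\{1\}$, and call the result $N^1$. Attach to its top boundary one $2$-handle along $aba^{-1}b^{-2}$ and $s$ further $2$-handles along small circles. Choose the framings so that the resulting $5$-manifold $N$ is spin. Identify $G$ with $G\times\{0\}$, and denote the top boundary of $N$ by $\partial_+N$. Then $\pi_1N=\Gamma$, and the cellular chain complex of $(N,G)$ over $\Lambda$ is $\partial:C_2\longrightarrow C_1$. Dually, $N$ is built on $\partial_+N$ with handles of index $3$ and $4$.

\begin{lemma}\label{lem:e}
There is an embedding $e:N\longrightarrow N\sm\partial_+N$ which fixes $G$, equals $(x,t)\mapsto(x,t/2)$ on $\partial G\times[0,1]$, and sends the rest of $N$ into the interior. It induces the identity on $\Gamma$ and on $C_1$, and it induces $\varepsilon$ on $C_2$.
\end{lemma}

\begin{proof}
Pushing along a collar of $\partial_+N$ gives an embedding $e_0$ with all these properties, except that it induces the identity on $C_2$. Put $e=e_0$ on $N^1$, and let $c_j\in C_2$ be the class of the $j$-th $2$-handle. By \eqref{eq:eps},
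\[
\varepsilon(c_j)-c_j\in\ker\partial=H_2(N,G;\Lambda).
\]
Since $\pi_1G$ injects into $\Gamma$, we have $H_1(G;\Lambda)=0$. So this class comes from $H_2(N;\Lambda)=\pi_2N$. Up to homotopy, $N$ is obtained from the closure of $N\sm e_0(N^1)$ by attaching a $4$-cell. Hence the class is represented by a sphere missing $e_0(N^1)$.

Take the connected sum of this sphere with the $e_0$-image of the core of the $j$-th handle. By general position in dimension five, the resulting discs can be made embedded and disjoint. The obstruction in $\pi_1SO(3)=\Z/2$ to extending the boundary framing over such a disc is the value of $w_2(N)$ on the added sphere, which is zero. So $e$ extends over the $2$-handles with these discs as cores.
\end{proof}

Let $Z$ be the direct limit of $N\xrightarrow{e}N\xrightarrow{e}\cdots$. It is a $5$-manifold with boundary $G\cup(\partial G\times[0,\infty))$, and $e$ extends to a homeomorphism of $Z$. For $i\in\Z$ put $N_i=e^{-i}(N)$ and $F_i=e^{-i}(\partial_+N)$. Thus $F_i$ is the frontier of $N_i$, and the $N_i$ increase and exhaust $Z$. We have $\pi_1Z=\Gamma$. By \eqref{eq:eps}, the chain complex of $(Z,G)$ over $\Lambda$ is equivalent to the direct summand
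\begin{equation}\label{eq:chain}
\varepsilon(C_2)\cong P\xrightarrow{\ x\mapsto xd\ }\Lambda\qquad(\text{degrees }2\text{ and }1)
\end{equation}
of the chain complex of $(N_i,G)$.

\begin{lemma}\label{lem:emb}
$Z$ embeds in $\R^5$ as a closed subset.
\end{lemma}

\begin{proof}
Let $G'$ be the closure of $S^4\sm G$. Glue $D^5$, $G'\times[0,\infty)$ and $Z$ along $S^4=G\cup G'$ and $\partial G\times[0,\infty)$. The result is a $5$-manifold $Z'$ without boundary that contains $Z$ as a closed subset. It is exhausted by the manifolds $N_i'=D^5\cup(G'\times[0,2^i])\cup N_i$, each of which is $D^5$ with handles of index $1$ and $2$. Since $\pi_1N_i'=\langle b\mid b^{-1}\rangle=1$, the manifold $Z'$ is simply connected.

By \eqref{eq:chain}, the homology of $(Z',D^5)$ is that of the complex $\Z\otimes_\Lambda P\longrightarrow\Z$. This map is onto, because $Pd=\Lambda d$ and $d$ has augmentation $-1$. Its domain is free abelian of rank one, because $P$ is projective and $\Q\otimes P=\Q\Gamma$. So it is an isomorphism, and $Z'$ is contractible.

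The manifold $Z'$ is obtained from the closure of $Z'\sm N_i'$ by attaching handles of index at least $3$. Hence $Z'\sm N_i'$ is connected and simply connected. By Stallings' theorem \cite{StaPL}, a contractible open PL manifold of dimension at least five that is simply connected at infinity is Euclidean space.
\end{proof}

\subsection{A half-ladder on $Z$}

We begin with a form of Stallings' dual skeleton argument.

\begin{lemma}\label{lem:two}
Let $Y$ be a PL $5$-manifold with interior $Y^\circ$, and let $Y_\pm$ be closed subpolyhedra with open neighborhoods $U_\pm$. Suppose that the closure $C$ of $Y\sm(Y_-\cup Y_+)$ is a compact subset of $Y^\circ$, and that both pairs $(Y^\circ\sm Y_\pm,(U_\pm\cap Y^\circ)\sm Y_\pm)$ are $2$-connected. Then $h(U_-)\cup U_+=Y$ for some $h\in\Ho(Y)$.
\end{lemma}

\begin{proof}
Triangulate $Y$ with $Y_\pm$ as subcomplexes. Let $L_-$ be the union of $Y_-$ and the $2$-skeleton of $C$. Let $L_+$ be the union of the simplices of the barycentric subdivision that miss $L_-$. Then $L_+$ lies in the union of $Y_+$ and the dual $2$-skeleton of $C$. The Engulfing Theorem in $Y^\circ\sm Y_\pm$ gives $h_\pm\in\Ho(Y)$ with $h_\pm(U_\pm)\supset Y_\pm\cup L_\pm$.

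Every simplex of the subdivision is the join of a face in $L_-$ and a face in $L_+$, one of which may be empty. Push along the join segments towards $L_+$, damping the push away from $C$. This gives $h'\in\Ho(Y)$ which fixes $L_-\cup L_+$ and satisfies $C\subset h'h_-(U_-)\cup h_+(U_+)$. These two open sets also contain $Y_-$ and $Y_+$ respectively, so they cover $Y$. Take $h=h_+^{-1}h'h_-$.
\end{proof}

\begin{lemma}\label{lem:half}
$Z$ has a half-ladder whose function vanishes on $N_0$.
\end{lemma}

\begin{proof}
Let $N_{-\infty}=\bigcap_iN_i$ and $Y=Z\sm N_{-\infty}$, so that $\partial Y=\partial G\times(0,\infty)$. For $i<j$ let $N_{i,j}$ be the closure of $N_j\sm N_i$. Each $N_i$ is built on $F_i$ with handles of index at least $3$, and $N_i\hookrightarrow Z$ is an isomorphism on $\pi_1$. It follows that $F_i$, $N_{i,j}$, $\overline{Z\sm N_i}$ and $N_j\sm N_{-\infty}$ are connected, and that their inclusions in $Z$ are isomorphisms on $\pi_1$.

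We claim that the pairs $(\overline{Z\sm N_i},F_i)$ and $(N_j\sm N_{-\infty},F_j)$ are $2$-connected. By the Hurewicz theorem it suffices to show that their second homology with coefficients in $\Lambda$ vanishes. For the first pair this group is $H_2(Z,N_i)$. It is zero because the chain complex of $(N_i,G)$ is the sum of \eqref{eq:chain} and a module in degree $2$. For the second pair, Poincar\'e--Lefschetz duality and excision give
\[
H_2(N_j\sm N_{-\infty},F_j)=\varinjlim_{i\to-\infty}H_2(N_{i,j},F_j)\cong\varinjlim_{i\to-\infty}H^3(N_j,N_i).
\]
Since $H^3(N_j,G)=0$, the group $H^3(N_j,N_i)$ is the cokernel of the restriction $H^2(N_j,G)\longrightarrow H^2(N_i,G)$. This restriction is the idempotent $\varepsilon^*$. The bonding maps are also induced by $\varepsilon^*$, so they vanish. This proves the claim.

Put $Y_-=N_{-1}\sm N_{-\infty}$ and $Y_+=\overline{Z\sm N_2}$. Enlarge them by open collars of $F_{-1}$ and $F_2$ to open sets $U_-\subset\Int N_0$ and $U_+\subset Z\sm N_1$. By the claim, the pairs in Lemma~\ref{lem:two} are $2$-connected. Slide $\partial Y$ along the factor $(0,\infty)$ and extend this isotopy over a collar. We obtain a PL map $h_0\in\Ho(Y)$ such that the interiors of $h_0(Y_-)$ and $Y_+$ in $Y$ cover $\partial Y$. Lemma~\ref{lem:two} applies to $h_0(Y_-)$ and $Y_+$. It yields $h\in\Ho(Y)$ with $h(U_-)\cup U_+=Y$, and therefore $h(Z\sm\Int N_0)\subset Z\sm N_1$.

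Let $u$ be minus a height function for $e$ and the trapping region $N_0$. Then $u\circ e^{-1}=u+1$, and $h$ sends $\{u\geq0\}$ into $\{u\geq1\}$. Lemma~\ref{lem:ladder} gives a ladder on $Y$ with function $u/m$. Keep its isotopies with $i\geq1$ and use the function $\max\{u/m,0\}$, extended by $0$ on $N_{-\infty}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:example}}

By Lemmas~\ref{lem:emb} and~\ref{lem:half}, $Z^n=Z\times[0,1]^{n-5}$ is a closed subset of $\R^n=S^n\sm\{\infty\}$ and an $n$-manifold with a half-ladder. Let $\Omega$ be its interior and put $K=S^n\sm\Omega$.

\smallskip
\emph{The bifurcation.}
By the collaring theorem we may write $Z^n=Z_0\cup(\partial Z_0\times[0,\infty])$, where $Z_0$ is a copy of $Z^n$, glued along $\partial Z_0\times\{0\}$. Then $\Omega=Z_0\cup(\partial Z_0\times[0,\infty))$. Let $(t,g^i)$ be the half-ladder on $Z_0$. Extend $t$ to be constant on collar lines. Let $r$ be the collar coordinate, with $r=0$ on $Z_0$. The function $u=\max\{t,r\}$ is proper on $\Omega$.

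Let $\chi_i:[0,\infty)\longrightarrow[0,1]$ be continuous, equal to $1$ on $[0,i+1]$ and to $0$ on $[i+\frac32,\infty)$. Let $\kappa^i$ be an isotopy of $[0,\infty)$, compactly supported in $(i-1,i+2)$, with $\kappa^i_1(i)=i+1$. Define two isotopies of $\Omega$, equal on $Z_0$ to $g^i$ and to the identity respectively, and given on the collar by
\[
p^i_\tau(x,r)=\big(g^i_{\tau\chi_i(r)}(x),r\big),\qquad q^i_\tau(x,r)=\big(x,\kappa^i_{\tau\chi_i(t(x))}(r)\big).
\]
Both have compact support in $\{i-1<u<i+2\}$. The map $p^i_1$ sends a point with $u\geq i$ to a point with $r\geq i$ or $t\geq i+1$. The map $q^i_1$ preserves $t$, and it sends a point with $r\geq i$ and $t\leq i+1$ to a point with $r\geq i+1$. So $u$ and the isotopies $h^i_\tau=q^i_\tau p^i_\tau$ form a half-ladder on $\Omega$.

A nonconstant track of $h^i$ lies either in $\{t>i-1\}$ or in a segment $\{x\}\times[i-1,\infty]$. The sets $\{t>i-1\}$ shrink to the point $\infty\in S^n$, because $t$ is proper on $Z^n$ and $Z^n$ is closed in $\R^n$. For the same reason, the collar extends to a continuous map of the compact space $(\partial Z_0\cup\{\infty\})\times[0,\infty]$ into $S^n$. So the spherical diameters of the segments also tend uniformly to $0$. By Proposition~\ref{prop:hopf}, $K$ undergoes a Hopf bifurcation in $S^n$. All the $f_\lambda$ fix the nonempty set $\{u=0\}$, and removing one of its points gives a Hopf bifurcation in $\R^n$.

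\smallskip
\emph{The shape of $K_\lambda$.}
Let $X=\A\sm K\subset\Omega$. Suppose that $K_\lambda$ has the shape of a finite polyhedron for some small $\lambda$. By the Main Theorem, $X$ is then homotopy equivalent to a finite polyhedron.

We have $\Omega\simeq Z$ and $G$ is compact. By \eqref{eq:chain}, $C_*(\Omega;\Lambda)$ is equivalent to a finite projective complex with Euler characteristic $[P]\in\widetilde K_0(\Lambda)$. Since $C_*(X;\Lambda)$ is equivalent to a finite free complex, the same statement holds for $C_*(\Omega,X;\Lambda)$.

Let $\A=E_0\supset E_1\supset\cdots$ be a basis of regular neighborhoods of $K$. The compact sets $S^n\sm E_j$ are cofinal in $\Omega$. The inclusions $E_j\sm K\hookrightarrow X$ are homotopy equivalences by Proposition~\ref{prop:reg}(b). Therefore
\[
H_c^*(\Omega;\Lambda)=\varinjlim H^*(\Omega,E_j\sm K;\Lambda)\cong H^*(\Omega,X;\Lambda).
\]
By Poincar\'e duality, cap product with the orientation class in $H_n(\Omega,X;\Z)$ is a quasi-isomorphism $C^{n-*}(\Omega,X;\Lambda)\longrightarrow C_*(\Omega;\Lambda)$. Both sides are equivalent to finite projective complexes, so their Euler characteristics agree. Thus $(-1)^n[P^*]=[P]$, contrary to Lemma~\ref{lem:P}. \qed

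\section{A generalization: families of embeddings}\label{sec:emb}

In \cite{BSG} the maps $f_\lambda:M\longrightarrow M$ are only required to be continuous and injective. They are open by invariance of domain. A repeller is then an invariant compactum that attracts for the locally defined inverse. The role of $\A$ is played by the \emph{completed basin} $\hat\A$ of \cite{BSG}, which is the direct limit of $W\xrightarrow{f_0}W\xrightarrow{f_0}\cdots$. It is a manifold without boundary containing $W$, and $f_0|_W$ extends to a homeomorphism $\hat f_0$ of $\hat\A$ for which the basin of $K$ is all of $\hat\A$.

\begin{theorem}
Suppose that $K$ undergoes a Hopf bifurcation for a continuous family of embeddings of $M$. Then, for small $\lambda>0$, the inclusions $K_\lambda\hookrightarrow\hat\A\sm K$ and $K\hookrightarrow\hat\A$ are shape equivalences.
\end{theorem}

\begin{proof}
Choose $\lambda_1>0$ with $f_\lambda(W)\subset\Int W$ for $\lambda\leq\lambda_1$. For these $\lambda$, the maps $f_\lambda f_0^{-1}$ form an isotopy of embeddings of a neighborhood of $f_0(W)$ into $\Int W$. The Isotopy Extension Theorem gives a compactly supported isotopy $\theta_\lambda$ of $\Int W$ which agrees with it on $f_0(W)$. Extend $\theta_\lambda$ to $\hat\A$ by the identity. The homeomorphisms $\theta_\lambda\hat f_0$ of $\hat\A$ agree with $f_\lambda$ on $W$. So $K$ undergoes a Hopf bifurcation for this family, with the same expelled attractors, and the Main Theorem applies.
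\end{proof}

\end{document}
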